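\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{algo}{Algorithm}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}

\title{\bf Time-varying dependence networks without weak dependence: finite-sample error control and sharp limits of recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous inference for time-varying networks of non-stationary time series has been asymptotic and has relied on a quantitative decay of serial dependence. We show that no such condition is needed to control false edges, and we determine the cost of dropping it. A trimmed time-shift procedure controls the family-wise error rate, or the false discovery rate, in finite samples. It applies to any number of piecewise locally stationary series with arbitrary memory, and to nonlinear as well as linear dependence. The number of shifts it needs is governed by the degree of the network and not by the number of pairs. We also prove converse results. With $n$ observations, degree $\Delta$, $\kappa$ breaks per window and level $\alpha$, no valid method can reliably connect even two identical series on windows shorter than a constant times $(\kappa\Delta n/\alpha)^{1/2}$, and our procedure attains this resolution. On longer windows we find the minimax edge strength up to one logarithmic factor. When the degree and the number of breaks are moderate, the procedure attains the exact detection constant of serially independent data.
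\end{abstract}

\section{Introduction}

Networks built from multivariate time series are used in finance, neuroscience and ecology to describe which units move together, and when. The oldest objection to them goes back to Yule (1926): persistent series that have nothing to do with each other can look strongly related. The danger grows when many pairs and many time periods are examined.

Bai and Wu (2023) control the family-wise error rate (FWER) of time-varying correlation networks for series with piecewise smooth trends. They name other dependence measures and the false discovery rate (FDR) as open directions. Li, Bai and Wu (2025) have since obtained asymptotic FDR control, and Wieck-Sosa, Haddad and Ramdas (2025) and Zhang (2026) test independence of non-stationary series. These guarantees are asymptotic and require serial dependence to decay at a prescribed rate. Long memory requires a separate theory (Zhai, Kolar and Wu, 2026). A decay rate cannot be verified from one record, and it is most doubtful for the persistent series, such as volatilities, on which spurious edges are most likely.

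This paper asks whether a large time-varying network can be inferred with a guaranteed error rate when \emph{nothing} is assumed about serial dependence. For $p$ series $Y_{t,i}$ and time windows $J$ of length $m$, we test
\begin{equation}\label{eq:null}
H_{ijJ}:\quad (Y_{t,i})_{t\in J^+}\ \text{and}\ (Y_{t,j})_{t\in J^+}\ \text{are independent},
\end{equation}
where $J^+$ is $J$ with a margin on each side.

For two series, one of them stationary, the shift test of Harris (2020) and Yuan and Shou (2024) is valid without mixing. It compares a statistic with its values after shifting one series by up to $S$ steps. It does not directly give a network. Its $p$-values are at least $1/(S+1)$, so a Bonferroni correction rejects nothing once the number of pairs exceeds $\alpha n$. The usual justification of a maximum statistic (Westfall and Young, 1993) also fails. A series is shifted in one pair and held fixed in another, and true edges tie the null pairs together, so the shifts do not preserve the joint null law. Finally, trends and breaks destroy shift invariance even for one pair.

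We obtain three results.
\begin{enumerate}
\item \emph{Validity} (Theorem \ref{th:valid}). A trimmed shift procedure controls the FWER or the FDR for every $n$ and $p$, with no mixing or ergodicity condition. The Bonferroni factor is replaced by a covering number. For a network of maximal degree $\Delta$ this number is at most $e(\Delta+2)$ per window, whatever the dimension.
\item \emph{Recovery} (Theorem \ref{th:power}). If the data happen to be weakly dependent, the procedure finds linear and nonlinear edges at the usual rate $m^{-1/2}$, up to logarithms. In the stationary case it stays consistent under weak mixing, which includes Gaussian long memory.
\item \emph{Limits} (Theorem \ref{th:limits}). The dependence on the degree and on the number of windows cannot be removed by any method. The shortest usable window has order $(\kappa\Delta n/\alpha)^{1/2}$. Well above this length, and for moderate $\kappa$ and $\Delta$, validity under arbitrary serial dependence does not even change the leading constant of the detection threshold.
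\end{enumerate}

Section \ref{sec:main} gives the model and the algorithm, and Section \ref{sec:theory} states the theorems. Section \ref{sec:impl} discusses the inputs, and Section \ref{sec:future} concludes. All proofs are in Appendix \ref{sec:proofs}.

\section{Main results}\label{sec:main}

We write $\|\cdot\|_q$ for the $\mathcal L^q$ norm and $|\cdot|$ for cardinality or absolute value. There are $M$ windows, each an interval of $m$ integers, and they may overlap. The interval $J^+$ extends $J$ by $m$ points on each side and lies in $\{1,\dots,n\}$. Put $Y_i(J^+)=(Y_{t,i})_{t\in J^+}$. Let $\HH$ be any set of $N$ hypotheses $h=(i,j,J)$ with $i\ne j$.

Let $\theta$ be an invertible measure-preserving map of a probability space $\Omega$. Our main model is
\begin{equation}\label{eq:model}
Y_{t,i}(\omega)=G_i(t,\theta^t\omega),\qquad \|G_i(v+1,\cdot)-G_i(v,\cdot)\|_q\le A/n,
\end{equation}
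with $1\le q\le\infty$. For each $i$ and $J$, the inequality is required whenever $v,v+1\in J^+$, except at no more than $\kappa$ unknown points $v$, called \emph{breaks}. Breaks may differ between series and may change any aspect of the distribution.

When $\theta$ shifts a sequence of i.i.d.\ innovations, \eqref{eq:model} is a piecewise locally stationary model in the sense of Zhou (2013). It contains the model of Bai and Wu (2023), with the trend absorbed into $G_i$. Here, however, $\theta$ is arbitrary and no moment of $Y_{t,i}$ is assumed.

\subsection{Networks and their covering number}

Call $\Pi\subset\HH$ \emph{separable} if the two collections
\[
\big(Y_i(J^+)\big)_{(i,j,J)\in\Pi}\qquad\text{and}\qquad\big(Y_j(J^+)\big)_{(i,j,J)\in\Pi}
\]
are independent of each other. For a set $\NN$ of true hypotheses, its \emph{covering number} is
\begin{equation}\label{eq:chi}
\chi(\NN)=\min\Big\{\sum_{\Pi}w_\Pi:\ w_\Pi\ge0,\ \sum_{\Pi\ni h}w_\Pi\ge1\ \text{for all }h\in\NN\Big\},
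\end{equation}
where $\Pi$ ranges over separable subsets of $\NN$. Singletons are separable, so $\chi(\NN)\le|\NN|$.

A graph on $\{1,\dots,p\}$ is a \emph{dependency graph} on $J$ if $(Y_i(J^+))_{i\in I}$ and $(Y_j(J^+))_{j\in I'}$ are independent whenever $I,I'$ are disjoint and no edge joins them. For jointly Gaussian series the lagged correlation network on $J^+$ is a dependency graph. It remains one after each segment $Y_i(J^+)$ is transformed in any way.

\begin{proposition}\label{pr:cover}
\begin{enumerate}
\item[(i)] If each window has a dependency graph of maximal degree at most $\Delta$, and $\NN$ consists of non-edges, then $\chi(\NN)\le e(\Delta+2)M$.
\item[(ii)] If $\NN$ consists of pairs in different connected components of arbitrary dependency graphs, then $\chi(\NN)\le4M$.
\item[(iii)] Suppose each $Y_i(J^+)$ is a function of at most $k$ members of one family of mutually independent latent processes. If $\NN$ consists of pairs with no member in common, then $\chi(\NN)\le4^k$.
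\end{enumerate}
\end{proposition}

None of these bounds involves $p$. The algorithm below needs only an upper bound on $\chi(\NN)$. It does not need the graph or the cover.

\subsection{Trimmed shift statistics}

Fix integers $1\le r\le S\le m/2$ and $K\ge0$, and a number $D\ge0$. For each $h=(i,j,J)$ choose a finite set $\Psi_h$ of pairs $\psi=(V,W)$ of real \emph{feature} sequences. Here $V_t$, $t\in J$, is a function of $Y_i(J^+)$, and $W_t$, for $t$ within distance $S$ of $J$, is a function of $Y_j(J^+)$. An important example is
\begin{equation}\label{eq:features}
V_t=\tfrac12\{f(Y_{t,i})-f(Y_{t-w,i})\},\qquad W_t=\tfrac12\{g(Y_{t+k,j})-g(Y_{t+k+w,j})\},
\end{equation}
where the lag $k$ and the transformations $f,g$ range over finite sets. Differencing removes trends, as in Bai and Wu (2023). We difference after transforming, so that nonlinear dependence is retained.

Cut $J$ into consecutive blocks $I_b$ of length $S$, the last possibly shorter. For $|s|\le S$ let
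\[
Z_{\psi,b}(s)=\sum_{t\in I_b}V_tW_{t+s},\qquad T_\psi(s)=\sum_bZ_{\psi,b}(s),
\]
and let $\Lambda_\psi(s)$ be the sum of the $K$ largest values of $|Z_{\psi,b}(s)|$. Define
\begin{equation}\label{eq:LU}
\begin{split}
L_h&=\max_{\psi\in\Psi_h}\big\{|T_\psi(0)|-\Lambda_\psi(0)\big\},\\
U_h(s)&=\max_{\psi\in\Psi_h}\big\{|T_\psi(s)|+\Lambda_\psi(s)+D\max_{t\in J}|V_t|\big\}.
\end{split}
\end{equation}
These quantities bracket the statistic of an analyst who knew the breaks and discarded the blocks near them. The term in $D$ pays for smooth drift.

\subsection{Controlling FWER and FDR}

\begin{algo}[Trimmed shift network]\label{alg}\
\begin{enumerate}
\item Compute \eqref{eq:LU} for all $h\in\HH$ and $|s|\le S$.
\item Let $\hat c$ be the $r$th largest of the $2S$ numbers $\max_{h\in\HH}U_h(s)$, $0<|s|\le S$.
\item Connect $i$ and $j$ on $J$, that is, reject $h=(i,j,J)$, if $L_h>\hat c$.
\end{enumerate}
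In the \emph{FDR version}, steps 2 and 3 are replaced as follows. Put
\[
R_h=|\{(h',s):h'\in\HH,\ |s|\le S,\ U_{h'}(s)\ge L_h\}|.
\]
Let $\hat k$ be the largest $k\ge0$ such that $R_h\le rk$ for at least $k$ hypotheses. Reject $h$ if $R_h\le r\hat k$.
\end{algo}

\begin{remark}\label{rm:corr}
The null hypothesis \eqref{eq:null} cannot be weakened to zero correlation. Let $(X_t,Y_t)$ be centered and stationary, and let $\varsigma$ be an independent random sign. Then $(X_t,\varsigma Y_t)$ is stationary, has no cross-correlation at any lag, and equals $(X_t,Y_t)$ with probability $1/2$. A test of zero correlation that has level $\alpha$ for all stationary processes therefore has power at most $2\alpha$.
\end{remark}

\begin{remark}
For one hypothesis and $K=D=0$, Algorithm \ref{alg} is the test of Harris (2020) and Yuan and Shou (2024). Lemma \ref{lm:rank} extends their counting argument. Liang et al.\ (2025) give finite-sample guarantees for time shifts in coincidence detection, and Yao and Zhou (2026) use shift ranks to obtain minimax results for a pair of stationary processes. Hidden phases, which drive our lower bound, appear in the impossibility theorems of Ryabko (2019) and Yao (2026) for two stationary processes. The random cover in Proposition \ref{pr:cover}(i) is a standard device (compare Alon, 1986), and the harmonic factor in the FDR bound follows Benjamini and Yekutieli (2001). To our knowledge, strong error control in arbitrary dimension, the treatment of unknown breaks and the limits in Theorem \ref{th:limits} are new.
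\end{remark}

\section{Theoretical properties}\label{sec:theory}

Validity needs one assumption, and it concerns only the shifted features.

\begin{assumption}\label{as}
For each $h\in\HH$ and $\psi\in\Psi_h$ there is a non-random set $J_\psi$, obtained by deleting at most $K$ blocks from $J$, such that
\[
\PP\Big(\max_{h,\psi}\max_{|s|\le S}\sum_{t\in J_\psi}|W_{t+s}-W_t\circ\theta^s|>D\Big)\le\delta .
\]
\end{assumption}

It limits how fast the data-generating mechanism changes, and says nothing about memory. It holds with $K=D=\delta=0$ for stationary features. The next result covers \eqref{eq:features} for 1-Lipschitz $g$ and $|k|+w\le S$.

\begin{proposition}\label{pr:pls}
Assume \eqref{eq:model}. Let every shifted feature have the form $W_t=g(Y_{t-S,j},\dots,Y_{t+S,j})$, where $|g(y)-g(y')|\le\sum_u\lambda_u|y_u-y'_u|$ for some $\lambda_u\ge0$ with $\sum_u\lambda_u\le1$. Then, for any $\delta>0$, Assumption \ref{as} holds with
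\begin{equation}\label{eq:KD}
K=5\kappa,\qquad D=6A\,\frac{mS}{n}\Big(\frac{pM}{\delta}\Big)^{1/q}.
\end{equation}
If $A=0$, it holds for every measurable $g$ with $K=5\kappa$ and $D=\delta=0$.
\end{proposition}

\begin{theorem}[Finite-sample error control]\label{th:valid}
Let Assumption \ref{as} hold, and let $\NN$ be a set of true hypotheses with $\chi(\NN)\le\chi$. Write $\mathcal R$ for the set of rejected hypotheses.
\begin{enumerate}
\item[(i)] Algorithm \ref{alg} satisfies
$\displaystyle \PP(\mathcal R\cap\NN\ne\emptyset)\le\chi\Big(\frac r{S+1}+\delta\Big)$.
\item[(ii)] Its FDR version satisfies
$\displaystyle \E\,\frac{|\mathcal R\cap\NN|}{\max(|\mathcal R|,1)}\le\chi\Big(\frac{r(1+\log N)}{S+1}+\delta\Big)$.
\end{enumerate}
\end{theorem}

In particular, the FWER is at most $\alpha$ if
\begin{equation}\label{eq:choice}
S=\lceil2\chi r/\alpha\rceil,\qquad\delta=\alpha/(2\chi).
\end{equation}
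There is no restriction on the number of series, lags or transformations. When $A=0$ or $q=\infty$, the inputs $S,K,D$ do not depend on these numbers either.

We turn to power, where dependence conditions do matter. Suppose the data are functions of i.i.d.\ innovations $(\xi_u)_{u\in\mathbb Z}$. Let $V_t^{(u)}$ be $V_t$ with $\xi_u$ replaced by an independent copy. Following Wu (2005), let $\Theta_a$ be the maximum, over all left and right feature sequences, of $\sum_{k\in\mathbb Z}\sup_t\|V_t-V_t^{(t-k)}\|_a$. Let $\bar L_h$ be $L_h$ with each $Z_{\psi,b}(0)$ replaced by its mean. Finally, put
\[
\beta=\max_{h,\psi}\ \max_{(r-1)/2<|s|\le S}\ \sum_{t\in J}|\E V_tW_{t+s}| .
\]
Thus $\bar L_h$ is the strength of an edge, and $\beta$ is what remains of the edges at distant lags.

\begin{theorem}[Recovery]\label{th:power}
Let all features be bounded by $1$ in absolute value.
\begin{enumerate}
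\item[(i)] Let $0<\varepsilon<1$ and $a=\log(4m\sum_h|\Psi_h|/\varepsilon)$. With probability at least $1-\varepsilon$, Algorithm \ref{alg} rejects every $h$ with
\[
\bar L_h>2\beta+D+26\,\Theta_a\big\{\sqrt{am}+K\sqrt{S\log(4m)}\big\}.
\]
\item[(ii)] Instead of i.i.d.\ innovations, assume only that $\theta$ is weakly mixing. Take one window, $K=D=0$, and a fixed finite set of features $V_t=V_0\circ\theta^t$, $W_t=W_0\circ\theta^t$ with $\E V_0=0$. Let $S\to\infty$ with $r/S$ bounded away from $0$. Then every $h$ with $\E V_0W_0\ne0$ for some $\psi\in\Psi_h$ is rejected with probability tending to one.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co}
Assume \eqref{eq:model}, that $Y_{t,i}$ is a function of $(\xi_u)_{u\le t}$, and that $\|Y_{t,i}-Y_{t,i}^{(t-k)}\|_2\le C_0\lambda^k$ for some $\lambda<1$. Use the features \eqref{eq:features}, with $|k|\le d$ and with $f,g$ from a set of 1-Lipschitz functions bounded by $1$. Let $p$ and the size of this set be polynomial in $n$. Take $w=d+\lceil C_1\log n\rceil$ with $C_1$ large, $r=6w+1$, and the inputs \eqref{eq:KD} and \eqref{eq:choice}, with $\chi\ge1$. Suppose $(K+1)S\le m/2$, and put
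\[
\gamma=C\Big\{(\log n)^{3/2}\Big(\frac1{\sqrt m}+\frac{\kappa\sqrt S}m\Big)+\frac Sn\Big(\frac{pM\chi}{\alpha}\Big)^{1/q}+\frac{(\kappa+1)w}m\Big\},
\]
where $C$ depends only on $A,C_0,\lambda$ and the polynomial bounds. With probability at least $1-1/n$, Algorithm \ref{alg} rejects every $(i,j,J)$ for which some $\mathrm{Cov}\{f(Y_{t,i}),g(Y_{t+k,j})\}$ is at least $\gamma$ throughout $J$, or at most $-\gamma$ throughout $J$.
\end{corollary}

To compare with Bai and Wu (2023), take disjoint windows of length $m=nb$ with $nb^4\to\infty$, bounded $\Delta,\kappa,d$, and $p/b^2\le m^{q/2}$. Then $\gamma\asymp(\log n)^{3/2}/\sqrt{nb}$. This is within a factor $\sqrt{\log n}$ of the separation they require, and it covers nonlinear edges. Their geometric decay condition is used here only for power. If it fails, the error guarantee is unaffected.

Our last theorem concerns all possible procedures. Let $n=(M+2)m$, let the windows be $(lm,(l+1)m]$ for $1\le l\le M$, and let $\HH$ contain all $(i,j,J)$ with $i<j$. Thus $N=Mp(p-1)/2$. Call a procedure, possibly randomized, \emph{valid} if it has the following property. For every $\pm1$-valued array obeying \eqref{eq:model} with $A=0$, and all dependency graphs for it of degree at most $\Delta$, the probability of rejecting a non-edge is at most $\alpha$.

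We measure power at the simplest alternatives. Under $P_{h,\rho}$, where $h=(i,j,J)$, the vectors $(Y_{t,1},\dots,Y_{t,p})$ are independent over time and have uniform $\pm1$ entries. The entries are independent, except that the pair $(Y_{t,i},Y_{t,j})$ has correlation $\rho$ for $t\in J$. Define
\[
\rho^*=\inf\Big\{\rho\in(0,1]:\ \min_hP_{h,\rho}(h\in\mathcal R)\ge\tfrac34\ \text{for some valid procedure}\Big\},
\]
with $\inf\emptyset=\infty$, and put $H=(\Delta+1)M/\alpha$.

\begin{theorem}[Limits of recovery]\label{th:limits}
Let $\alpha\le1/16$, $\kappa\ge2$ and $1\le\Delta\le p-2$.
\begin{enumerate}
\item[(i)] (Impossibility.) If $\kappa H\ge600m$, then $\rho^*=\infty$.
\item[(ii)] (Minimax rate.) Always
\[
\rho^*\ge\max\Big\{\sqrt{\frac{\log(1+N)}m},\ \frac{\kappa}{2000\,m}\sqrt{\frac H{\log(8m)}}\Big\}.
\]
There is a universal constant $C$ such that
\[
\rho^*\le C\Big\{\sqrt{\frac{\log(N/\alpha)}m}+\frac\kappa m\sqrt{H\log\frac m{\kappa H}}\Big\}
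\]
whenever $\kappa H\le m/50$ and the right side is less than $1$.
\item[(iii)] (Exact constant.) Suppose that $N\to\infty$, $\log N=o(m)$, $\log(\Delta/\alpha)=o(\log N)$, $\kappa H=o(m)$ and $\kappa^2H\log m=o(m\log N)$. Then
\[
\rho^*=(1+o(1))\sqrt{2\log N/m}.
\]
\end{enumerate}
The upper bounds are attained by Algorithm \ref{alg}, applied separately to each window.
\end{theorem}

\begin{remark}
Since $M\asymp n/m$, parts (i) and (ii) show that the boundary between impossible and possible inference lies at
\[
m\asymp\sqrt{\kappa\Delta n/\alpha},
\]
provided $\log(N/\alpha)$ is small compared with this length. Below the boundary, two series that coincide on a whole window cannot be reliably connected. If serial independence were known, windows of order $\log(N/\alpha)$ would be enough. A weak dependence assumption therefore buys time resolution finer than $\sqrt n$. The bandwidths of Bai and Wu (2023) have $m\gg n^{3/4}$, far above this boundary.

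Taking $\Delta=p-2$ in (i) shows that some structure is necessary: without it, nothing can be recovered once $p$ exceeds a constant times $m$. In the other direction, the lower bound in (iii) uses validity only under i.i.d.\ noise. In that regime, protection against arbitrary memory and unknown breaks is free to first order.
\end{remark}

\section{Implementation}\label{sec:impl}

The inputs $\chi$, $\kappa$ and $A$ describe the class of processes against which protection is wanted. Overstating them preserves validity, and Theorem \ref{th:limits}(i) shows that bounds on the first two cannot be dispensed with. The rank $r$ should exceed twice the range of lags over which true edges are strong. A smaller $r$ costs power but not validity. The margin in $J^+$ can be reduced to the range that the features use, with the same proof. No long-run variance is estimated, and computing the block sums takes $O(mS\sum_h|\Psi_h|)$ operations.

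As an illustration, take stationary data, one window, $r=1$ and $\alpha=0.05$. Then $S=79$ controls false links between independent subsystems, and $S=652$ controls all false edges in a network of degree $10$. Both values hold for every $p$. A Bonferroni correction of pairwise shift tests with $p=1000$ needs $S\approx10^7$.

\section{Conclusion and future work}\label{sec:future}

False edges in a time-varying network can be controlled in finite samples with no assumption on serial dependence. The price is a limit on time resolution, set by the degree and the number of breaks.

Several questions remain. The break terms in Theorem \ref{th:limits}(ii) differ by a factor of order at most $\log m$. We have not shown that the drift allowance in \eqref{eq:KD} is optimal, and we have not studied the procedure numerically. Our results concern independence and give no confidence bands for correlations, which Remark \ref{rm:corr} shows to be impossible in this generality.

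\appendix
\section{Proofs}\label{sec:proofs}

\begin{lemma}\label{lm:rank}
Let $\Pi$ be finite, and let $(X_h(s))_{h\in\Pi}$, $s\in\mathbb Z$, be a stationary sequence of random vectors. Put
\[
R_h^*(u)=|\{(h',s):h'\in\Pi,\ |s-u|\le S,\ X_{h'}(s)\ge X_h(u)\}|.
\]
For every non-increasing $\varphi\ge0$,
\[
\E\sum_{h\in\Pi}\varphi(R_h^*(0))\le\frac1{S+1}\sum_{k\ge1}\varphi(k).
\]
\end{lemma}

\begin{proof}
List the pairs $(h,u)$ with $0\le u\le S$ in decreasing order of $X_h(u)$. Any two of these times are within distance $S$, so the $k$th pair has $R_h^*(u)\ge k$. Hence $\sum_{u=0}^S\sum_h\varphi(R^*_h(u))\le\sum_k\varphi(k)$. Take expectations and use stationarity.
\end{proof}

\subsection{Proof of Proposition \ref{pr:cover}}

If a random separable set contains each $h\in\NN$ with probability at least $\pi$, then $\chi(\NN)\le1/\pi$. Also, $\chi$ is subadditive, so in (i) and (ii) it suffices to treat one window.

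(i) Put each vertex in $I$ independently with probability $\pi_0=1/(\Delta+2)$. Let $I'$ consist of the vertices outside $I$ with no neighbor in $I$. The hypotheses with $i\in I$ and $j\in I'$ form a separable set. It contains a given non-edge with probability at least $\pi_0(1-\pi_0)^{\Delta+1}\ge\pi_0/e$.

(ii) Assign each component to $I$ or $I'$ by a fair coin. Then $\pi=1/4$.

(iii) Color each latent process left or right by a fair coin. Keep $(i,j,J)$ if $Y_i(J^+)$ uses only left processes and $Y_j(J^+)$ only right ones. Then $\pi\ge4^{-k}$. \qed

\subsection{Proof of Proposition \ref{pr:pls}}

For each break $v$ of series $j$ in $J^+$, delete the blocks that meet $[v-2S+1,v+2S]$. At most $5\kappa$ blocks are deleted. Let $t\in J_\psi$, $|u|,|s|\le S$ and $\tau=t+u+s$. Then
\[
Y_{t+u+s,j}=G_j(\tau,\theta^\tau\omega),\qquad Y_{t+u,j}\circ\theta^s=G_j(\tau-s,\theta^\tau\omega),
\]
and no break separates $\tau-s$ from $\tau$. So the two variables differ by at most
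\[
Q_\tau=\sum_v|G_j(v+1,\theta^\tau\omega)-G_j(v,\theta^\tau\omega)|,
\]
where $v$ runs over the non-breaks with $\tau-S\le v<\tau+S$ and $v,v+1\in J^+$. For fixed $u$ and $s$, the map $t\mapsto\tau$ is injective into $J^+$. Hence the sum in Assumption \ref{as} is at most $\sum_{\tau\in J^+}Q_\tau$. This bound depends only on $(j,J)$, and its $\mathcal L^q$ norm is at most $3m\cdot2S\cdot A/n$. Markov's inequality and a union bound over the $pM$ choices of $(j,J)$ give \eqref{eq:KD}. If $A=0$, then $Q_\tau=0$ almost surely, so the two arguments of $g$ coincide. \qed

\subsection{Proof of Theorem \ref{th:valid}}

Let $(w_\Pi)$ attain the minimum in \eqref{eq:chi}.

\textbf{Step 1: a stationary sequence between the two statistics.} Fix a separable $\Pi$. On $\Omega\times\Omega$ with the product measure, evaluate the left features of the hypotheses in $\Pi$ at $\omega'$ and the right features at $\omega$. By separability, this does not change the joint law of $(L_h,U_h(s))_{h\in\Pi,|s|\le S}$. For all $s\in\mathbb Z$ define
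\[
X_h(s)=\max_{\psi\in\Psi_h}\Big|\sum_{t\in J_\psi}V_t(\omega')W_t(\theta^s\omega)\Big| .
\]
The map $(\omega',\omega)\mapsto(\omega',\theta\omega)$ preserves the product measure, so $(X_h(s))_{h\in\Pi}$ is stationary in $s$. Deleting at most $K$ blocks changes $T_\psi(s)$ by at most $\Lambda_\psi(s)$. By Assumption \ref{as}, with probability at least $1-\delta$,
\begin{equation}\label{eq:sandwich}
L_h\le X_h(0)\quad\text{and}\quad X_h(s)\le U_h(s)\qquad(h\in\Pi,\ |s|\le S).
\end{equation}

\textbf{Step 2: proof of (i).} Suppose some $h\in\Pi$ is rejected. Then at most $r-1$ shifts $0<|s|\le S$ satisfy $\max_{h\in\Pi}U_h(s)\ge\max_{h\in\Pi}L_h$. This last event involves only the statistics of $\Pi$, so its probability may be computed on the product space.

Put $X(s)=\max_{h\in\Pi}X_h(s)$. Under \eqref{eq:sandwich}, the event implies $|\{|s|\le S:X(s)\ge X(0)\}|\le r$. Lemma \ref{lm:rank}, applied to the single sequence $X$ with $\varphi(k)=\mathbf1(k\le r)$, gives
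\[
\PP(\mathcal R\cap\Pi\ne\emptyset)\le r/(S+1)+\delta.
\]
Since $\mathbf1(\mathcal R\cap\NN\ne\emptyset)\le\sum_\Pi w_\Pi\mathbf1(\mathcal R\cap\Pi\ne\emptyset)$, (i) follows.

\textbf{Step 3: proof of (ii).} Let $\varphi(k)=\min(1,r/k)\mathbf1(k\le rN)$, so that $\sum_k\varphi(k)\le r(1+\log N)$. Let $R_h^\Pi\le R_h$ be the count restricted to $h'\in\Pi$. If $h\in\Pi$ is rejected, then $R_h/r\le\hat k\le|\mathcal R|\le N$, and hence $1/|\mathcal R|\le\varphi(R_h)\le\varphi(R_h^\Pi)$. Therefore
\[
\frac{|\mathcal R\cap\Pi|}{\max(|\mathcal R|,1)}\le\min\Big\{1,\sum_{h\in\Pi}\varphi(R^\Pi_h)\Big\}.
\]
The right side involves only the statistics of $\Pi$. Under \eqref{eq:sandwich} we have $R_h^\Pi\ge R_h^*(0)$. By Lemma \ref{lm:rank}, the expectation is at most $\delta+r(1+\log N)/(S+1)$. Finally, use $|\mathcal R\cap\NN|\le\sum_\Pi w_\Pi|\mathcal R\cap\Pi|$. \qed

\subsection{Proofs of Theorem \ref{th:power} and Corollary \ref{co}}

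\textbf{Proof of (i).} We use the inequality of Rio (2009): for martingale differences $D_u$ and $a\ge2$, $\|\sum D_u\|_a^2\le(a-1)\sum\|D_u\|_a^2$.

Fix $\psi$, $s$ and $I\subset J$. Let $F$ be a function of $(V_tW_{t+s})_{t\in I}$ that is 1-Lipschitz for the $\ell^1$ norm. Resampling $\xi_u$ changes $F$, in $\mathcal L^a$, by at most
\[
c_u=\sum_{t\in I}\big(\|V_t-V_t^{(u)}\|_a+\|W_{t+s}-W_{t+s}^{(u)}\|_a\big).
\]
This also bounds the $u$th Doob martingale difference of $F$. As $\max_uc_u\le2\Theta_a$ and $\sum_uc_u\le2|I|\Theta_a$,
\begin{equation}\label{eq:conc}
\|F-\E F\|_a\le2\Theta_a\sqrt{(a-1)|I|}.
\end{equation}
The same holds with $a$ replaced by any $a'\in[2,a]$, and $\Theta_{a'}\le\Theta_a$.

For a vector $z$, let $\Phi(z)$ be $|\sum_bz_b|$ plus the sum of the $K$ largest $|z_b|$. This is a seminorm with $\Phi(z)\le2\sum_b|z_b|$. Let $\tilde Z$ be the vector of centered block sums. Using \eqref{eq:conc} with exponent $2$ for the total, and with exponent $\log(4m)$ for each block, gives
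\[
\E\Phi(\tilde Z)\le2\Theta_a\sqrt m+2eK\Theta_a\sqrt{S\log(4m)}.
\]
By \eqref{eq:conc} and Markov's inequality, $\Phi(\tilde Z)$ exceeds its mean by more than $4e\Theta_a\sqrt{am}$ with probability at most $e^{-a}$. So with probability at least $1-\varepsilon$, for all $h,\psi$ and $|s|\le S$,
\[
\Phi(\tilde Z)\le x:=13\,\Theta_a\{\sqrt{am}+K\sqrt{S\log(4m)}\}.
\]
On this event $L_h\ge\bar L_h-x$, and $U_h(s)\le2\beta+x+D$ for $|s|>(r-1)/2$. At most $r-1$ nonzero shifts have $|s|\le(r-1)/2$. Hence $\hat c\le2\beta+x+D$, which proves (i).

\textbf{Proof of (ii).} By the ergodic theorem, $L_h/m\to\max_\psi|\E V_0W_0|$ in probability. Also $\hat c\le r^{-1}\sum_{h,\psi}\sum_{0<|s|\le S}|T_\psi(s)|$. It therefore suffices to show that the average over $s$ of $\E|T_\psi(s)|/m$ tends to $0$.

For fixed $\ell$, splitting $J$ into pieces of length $\ell$ gives
\[
\E|T_\psi(s)|/m\le\Big\|\ell^{-1}\sum_{t=1}^\ell V_tW_{t+s}\Big\|_2+\ell/m .
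\]
By ergodicity, the average over $s$ of the squared norm converges to
\[
\ell^{-2}\sum_{t,t'\le\ell}\E(V_tV_{t'})\,\E(W_tW_{t'})\le\ell^{-2}\sum_{t,t'\le\ell}|\E V_tV_{t'}|.
\]
By weak mixing, this tends to $0$ as $\ell\to\infty$. \qed

\textbf{Proof of Corollary \ref{co}.} Take $\varepsilon=1/n$, so that $a\asymp\log n$. A variable bounded by $2$ satisfies $\|\cdot\|_a\le2\|\cdot\|_2^{2/a}$, and summing the geometric series gives $\Theta_a\le Ca$. Orthogonality of martingale differences gives
\[
|\mathrm{Cov}\{f(Y_{t,i}),g(Y_{t',j})\}|\le C\lambda^{|t-t'|},
\]
which is $O(1/n)$ when $|t-t'|\ge w-d$. By \eqref{eq:model}, $\sum_{t\in J}|\E V_t|\le C(\kappa+1)w$.

The lags that occur in $\mathrm{Cov}(V_t,W_{t+s})$ are $k+s$, $k+s+w$ and $k+s+2w$. For $|s|>3w$ all are at least $w-d$ in absolute value, so $\beta\le C(\kappa+1)w$. For $s=0$ only the lag $k$ matters, so an edge as in the statement has $\bar L_h\ge(m-KS)\gamma/4-C(\kappa+1)w$. Now apply Theorem \ref{th:power}(i). \qed

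\subsection{Proof of Theorem \ref{th:limits}}

\textbf{Step 1: upper bounds.} Let $\kappa H\le m/50$. On each window run Algorithm \ref{alg} with $V_t=Y_{t,i}$, $W_t=Y_{t,j}$, $r=1$, $K=5\kappa$, $D=0$ and $S=\lceil e(\Delta+2)M/\alpha\rceil$. Then $H\le S\le5H$ and $KS\le m/2$. By Propositions \ref{pr:cover} and \ref{pr:pls} and Theorem \ref{th:valid}, each window has FWER at most $\alpha/M$. So the procedure is valid.

Work under $P_{h,\rho}$, in the window of $h$. For $s\ne0$ and any pair, the products $Y_{t,i}Y_{t+s,j}$ are i.i.d.\ uniform signs. Indeed, each product contains a uniform factor observed later than its other factor and later than everything in the preceding products. For the pair $h$ and $s=0$, the products are i.i.d.\ signs with mean $\rho$.

Let $x=\log(36p^2S)$, $B=\lceil m/S\rceil$ and
\[
y=\big[2KS\{x+K\log(2eB/K)\}\big]^{1/2}.
\]
There are at most $(2eB/K)^K$ ways to choose $K$ blocks with signs, and at most $1.5p^2S$ choices of a pair and a shift. By Hoeffding's inequality, with probability at least $7/8$, we have $|T_\psi(s)|\le\sqrt{2mx}$ and $\Lambda_\psi(s)\le y$ for all pairs and all $s\ne0$, and $\Lambda_\psi(0)\le KS\rho+y$ for the pair $h$. By Chebyshev's inequality, $T_\psi(0)\ge m\rho-\sqrt{8m}$ for that pair with probability at least $7/8$. So the power is at least $3/4$ if
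\begin{equation}\label{eq:suff}
(m-KS)\rho>\sqrt{2mx}+2y+\sqrt{8m}.
\end{equation}
Here $p^2S\le20N(\Delta+1)/\alpha$, $\Delta+1\le N$ and $B/K\le m/(\kappa H)$. This gives the upper bound in (ii). Under the conditions of (iii), $x\sim\log N$, $KS=o(m)$ and $y=o(\sqrt{m\log N})$. So \eqref{eq:suff} gives the upper bound in (iii).

\textbf{Step 2: lower bounds from i.i.d.\ noise.} This is the classical second moment argument. Let $P_0$ be the law of i.i.d.\ uniform signs. The empty graph is a dependency graph for it, so a valid procedure has $P_0(\mathcal R\ne\emptyset)\le\alpha$. With $\bar P=N^{-1}\sum_hP_{h,\rho}$, it follows that
\[
\min_hP_{h,\rho}(h\in\mathcal R)\le\alpha+\mathrm{TV}(\bar P,P_0).
\]
The likelihood ratios $f_h=\prod_{t\in J}(1+\rho Y_{t,i}Y_{t,j})$ are pairwise independent under $P_0$. Their average therefore has variance $\{(1+\rho^2)^m-1\}/N$. If $m\rho^2\le\log(1+N)$, this is at most $1$, and $\mathrm{TV}(\bar P,P_0)\le1/2$. This proves the first lower bound in (ii).

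For (iii), fix $0<\eta<1$ and let $\rho\le(1-\eta)\sqrt{2\log N/m}$. Under $P_{h,\rho}$, the variable $\log f_h$ has mean at most $(1-\eta+o(1))\log N$ and variance $O(\log N)$. So the average of the $f_h\mathbf1(f_h\le N^{1-\eta/2})$ has $P_0$-mean $1-o(1)$ and $P_0$-variance at most $N^{-\eta/2}$. Hence $\mathrm{TV}(\bar P,P_0)\to0$.

\medskip
It remains to prove (i) and the second lower bound in (ii). We construct null processes that imitate $P_{h,\rho}$ with substantial probability. Put
\[
\ell=\lceil H/200\rceil,\qquad k=\lfloor\kappa/2\rfloor\ge\kappa/3,\qquad B=\lceil m/\ell\rceil .
\]
Cut each window into $B$ blocks of length $\ell$, ignoring the part of the last block that lies outside the window.

\textbf{Step 3: correlation can be carried by few blocks.} A \emph{template} marks at most $k$ blocks and attaches to each a pair of words in $\{\pm1\}^{\mathbb Z_\ell}$. It generates a bivariate series that shows these words on the marked blocks and independent uniform signs elsewhere. We claim that a random template generates a series within total variation distance $1/4$ of i.i.d.\ pairs with correlation $\rho$, in each of the following cases:
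\begin{equation}\label{eq:cases}
\text{(a) }B\le k;\qquad\text{(b) }B>k\ \text{ and }\ \rho\le\frac{\epsilon}{\sqrt{8\ell\log(8B)}},\quad\epsilon=\frac k{8B}.
\end{equation}

Let $f(x,y)=\prod_{u\in\mathbb Z_\ell}(1+\rho x_uy_u)$ be the density of a correlated block with respect to the uniform law. In case (a), mark all blocks and draw the words independently from $f$.

In case (b), let $\eta=\E_0(1-\epsilon-f)_+$, where $\E_0$ refers to the uniform law. We have $\rho\le1/2$ and $\ell\rho^2\le\epsilon/2$, so $\log f\ge\rho\sum_ux_uy_u-\epsilon/2$. By Hoeffding's inequality,
\[
\eta\le P_0\Big(\rho\sum_ux_uy_u<-\epsilon/2\Big)\le\exp\{-\epsilon^2/(8\ell\rho^2)\}\le1/(8B).
\]
Mark each block independently with probability $\epsilon$, and draw its words from the density $g=(f-1+\epsilon)_+/(\epsilon+\eta)$. A block then has density $1-\epsilon+\epsilon g$. This exceeds $f$ only where $f<1-\epsilon$, so its total variation distance from $f$ is $\eta$. If more than $k$ blocks are marked, erase all marks. By Markov's inequality, this has probability at most $1/8$. The total error is at most $B\eta+1/8\le1/4$, as claimed.

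In both cases, the law of the template is unchanged when all its words are rotated by the same amount.

\textbf{Step 4: independent clocks that often agree.} Call the windows with $l=1,4,7,\dots$ \emph{active}. Every $J^+$ meets at most one of them. Let $d_0=\lfloor\Delta/2\rfloor+1$. Let $\HH_0$ consist of the hypotheses $(2u-1,2u,J)$ with $u\le d_0$ and $J$ active. Then $d=|\HH_0|\ge\alpha H/6$.

Give each $h\in\HH_0$ two clocks $\sigma_h,\sigma_h'\in\mathbb Z_\ell\cup\{\mathrm{off}\}$. A \emph{tick} adds $1$ to every clock that is not off. Let $\nu$ give mass $1/2$ to off and mass $1/(2\ell)$ to each other state, and put
\[
\pi=\tfrac14\min(1,d/\ell).
\]
With probability $\pi$, \emph{select} one $h\in\HH_0$ uniformly, set $\sigma_h=\sigma'_h$ equal to a uniform element of $\mathbb Z_\ell$, and turn all other clocks off.

For a given $h$, this contributes to the law of $(\sigma_h,\sigma'_h)$ a measure $\mu$ of total mass $\pi$. It has mass $\pi/(d\ell)\le1/(4\ell^2)$ at each point $(\phi,\phi)$, $\phi\in\mathbb Z_\ell$, and mass at most $1/4$ at $(\mathrm{off},\mathrm{off})$. Thus $\mu\le\nu\otimes\nu$. With the remaining probability $1-\pi$, draw the pairs independently from $(\nu\otimes\nu-\mu)/(1-\pi)$.

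The resulting joint law is invariant under ticks. For every $h$, the pair $(\sigma_h,\sigma_h')$ has law $\nu\otimes\nu$, so its two clocks are \emph{exactly independent}. Moreover,
\begin{equation}\label{eq:pi}
\alpha/\pi=4\alpha\max(1,\ell/d)\le1/4,
\end{equation}
because either $\ell=1\le d$, or $\ell\le H/100$ and $4\alpha\ell/d\le0.24$.

\textbf{Step 5: the null process.} Fix a template for each $h\in\HH_0$. Let $\omega$ consist of the clocks and an independent array $(e_{t,i})$ of i.i.d.\ uniform signs. Let $\theta$ tick the clocks and shift the array in time.

Suppose that $h=(i,j,J)\in\HH_0$ and that $t\in J$ lies in a marked block with words $(x,y)$. Set $Y_{t,i}=x_{t+\sigma_h}$ if $\sigma_h$ is not off, and $Y_{t,j}=y_{t+\sigma'_h}$ if $\sigma_h'$ is not off, with indices modulo $\ell$. In all other cases set $Y_{t,i}=e_{t,i}$.

This array has the form \eqref{eq:model} with $A=0$. The map $G_i(t,\cdot)$ changes only at the ends of marked blocks, so there are at most $2k\le\kappa$ breaks in each $J^+$.

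Take the complete graph on $\{1,\dots,2d_0\}$, remove the edges $\{2u-1,2u\}$, and leave all other vertices isolated. Its degree is $2d_0-2\le\Delta$. The isolated vertices carry independent noise. If two disjoint sets with no edge between them both meet $\{1,\dots,2d_0\}$, they meet it exactly in the two ends of one removed edge. On any $J^+$ these two series use independent noise and at most the two independent clocks of one hypothesis. So this graph is a dependency graph on every window, and every $h\in\HH_0$ is a non-edge. A valid procedure therefore rejects a member of $\HH_0$ with probability at most $\alpha$.

Now average over independent templates drawn as in Step 3, independently of $\omega$. Given that $h$ is selected, its two words are rotated by the same amount and everything else is noise. The data are then within distance $1/4$ of $P_{h,\rho}$. Hence
\[
\alpha\ge\frac\pi d\sum_{h\in\HH_0}\big\{P_{h,\rho}(h\in\mathcal R)-\tfrac14\big\}.
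\]
By \eqref{eq:pi}, $\min_hP_{h,\rho}(h\in\mathcal R)\le1/2$ in both cases of \eqref{eq:cases}.

If $\kappa H\ge600m$, then $k\ell\ge m$, so case (a) applies to every $\rho\le1$. This proves (i). In general, either $B\le k$ and $\rho^*=\infty$, or $B>k$. In the latter case $B\le\min(m,2m/\ell)$, and the bound on $\rho$ in (b) is at least
\[
\frac{k\sqrt\ell}{16\,m\sqrt{8\log(8m)}}\ge\frac{\kappa}{1920\,m}\sqrt{\frac H{\log(8m)}} .
\]
This proves the second lower bound in (ii). \qed

\end{document}
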